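\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hoch}{\operatorname{Hoch}}

\title{Spectral homology for reflexive algebras:\\ a short proof of Power's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power proved that if a completely distributive CSL algebra has trivial first spectral homology, then its Schur automorphisms are point weak star limits of inner automorphisms and its first essential Hochschild cohomology group vanishes. We give a short, self-contained proof of both assertions. Rank one operators provide local implementing functions, the homological hypothesis joins these into one function, and a resolvent identity gives the approximation. No representation theorem for the lattice or for bimodule maps is needed. The approximation is by sequences, in the point strong topology.
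\end{abstract}

\section{Introduction}

It is an old problem to decide when the automorphisms and derivations of a reflexive algebra are implemented by operators. We consider CDCSL algebras, that is, reflexive algebras on a separable Hilbert space whose invariant projection lattices are commutative and completely distributive. Gilfeather and Moore \cite{GM} showed that an automorphism of such an algebra is quasispatial (implemented by a closed injective operator with dense domain and range) exactly when it preserves rank, and that this can fail. Lu \cite{Lu} found an analogous criterion for derivations. Power \cite{P} gave a sufficient condition which can be read from the lattice. He defined spectral homology groups $H^{sp}_*(\cA)$ from the meet-irreducible invariant projections and proved that
\[
H_1^{sp}(\cA)=0\quad\Longrightarrow\quad \Hoch^1_{ess}(\cA)=0 .
\]
He also proved that, under the same hypothesis, Schur automorphisms are quasispatial and are point weak star limits of inner automorphisms.

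The proof in \cite{P}, which is the only one we know, rests on the spectral representation theorem of Orr and Power, an interpolation theorem for the spectrum, Haagerup's description of masa bimodule maps, and the automatic weak star continuity of automorphisms. It treats the subalgebras arising from finite partitions one at a time, and concludes with a density argument and a truncation estimate in eight cases. Power asks in his introduction for a shorter proof.

The proof below uses none of these ingredients, and it treats automorphisms and derivations together. There are three steps. A rank one formula shows that the invariant projections on which the given map is implemented by a bounded function have supremum $I$. Two such functions differ locally by constants, and the constants form a single 1-cocycle on the whole of Power's complex; when this is a coboundary the functions fit together. Finally, the resulting function $f$ may be unbounded, and it is replaced by $(f+\eps)/(1+\eps f)$ or $f/(1+i\eps f)$, after a reduction to positive or real $f$.

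Several of the ideas are borrowed. Regarding the scalar ambiguity of local implementing operators as a cocycle is Power's idea \cite[Lemma 4.5]{P}. Lemma \ref{points} is a form of Raney's results on completely distributive lattices \cite{R1,R2}, and its proof uses his method. The rank one operators we use are those of Longstaff \cite{Lo}. Obtaining an intertwining operator from the images of rank one operators is a classical device; see Ringrose \cite{Ri}, Chernoff \cite{Ch} and \cite{GM}. Li and Pan \cite{LP} obtain quasispatiality, without a homological hypothesis, when a suitable increasing chain of invariant subspaces exhausts the space. The reduction to derivations that annihilate a masa is due to Kadison and Ringrose \cite{KR}, and regularisation by resolvents is familiar from semigroup theory. Our contribution is the direct passage to a global implementing function, together with the use of resolvent identities in place of truncation. We prove everything that is needed beyond textbook functional analysis.

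Throughout, $\cA=\operatorname{Alg}\cL$ is a CDCSL algebra on $\cH$, with $\cL=\operatorname{Lat}\cA$. We write $L^\perp=I-L$, and $\xi\otimes\eta^*$ denotes the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$.

\section{Meet-irreducible projections}

Let $M$ be the set of meet-irreducible elements of $\cL$ other than $I$, with the usual order of projections. If $LN\le x$ then $x=(x\vee L)(x\vee N)$. It follows that a projection $x\ne I$ in $\cL$ belongs to $M$ if and only if, for $L,N\in\cL$,
\begin{equation}\label{prime}
L\not\le x\ \text{ and }\ N\not\le x\quad\Longrightarrow\quad LN\not\le x .
\end{equation}
For $E\in\cL$ put
\[
E_+=\inf\{N\in\cL:N\not\le E\},\qquad E_-=\sup\{N\in\cL:E\not\le N\}.
\]
Thus $N\not\le E_-$ implies $E\le N$. Likewise, for $y\in M$ and $N\in\cL$,
\begin{equation}\label{dich}
N\le y\quad\text{or}\quad y_+\le N .
\end{equation}
Consequently
\begin{equation}\label{rankone}
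\xi\otimes\eta^*\in\cA\qquad(\xi\in y_+\cH,\ \eta\in y^\perp\cH),
\end{equation}
since this operator either annihilates $N\cH$ or has its range in $N\cH$.

Complete distributivity enters only through the next lemma.

\begin{lemma}\label{points}
Let $L\in\cL$.

{\rm(i)} If $E\in\cL$ and $L\not\le E$, then some $y\in M$ satisfies $L\not\le y$ and $E\le y$.

{\rm(ii)} $L=\sup\{y_+:y\in M,\ L\not\le y\}$.
\end{lemma}

\begin{proof}
Suppose that $L\not\le E$. We first find $K\in\cL$ with
\begin{equation}\label{raney}
K\le L,\qquad K\not\le E,\qquad L\not\le K_- .
\end{equation}
Let $\Sigma$ consist of the subsets $S$ of $\cL$ with $\sup S\ge L$. Complete distributivity gives
\[
L\le\inf_{S\in\Sigma}\sup S=\sup_\varphi\,\inf_{S\in\Sigma}\varphi(S),
\]
where $\varphi$ runs over the choice functions on $\Sigma$. So one of the projections $K=\inf_S\varphi(S)$ is not below $E$. Every $S\in\Sigma$ has a member above $K$. Hence $K\le L$, and $\{N:K\not\le N\}$ is not in $\Sigma$, which means that $L\not\le K_-$.

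Fix this $K$. Applying \eqref{raney} repeatedly, with $K_-$ in the role of $E$, we obtain $L=L_0\ge L_1\ge\cdots$ in $\cL$ such that $L_n\not\le K_-$ and $L_n\not\le(L_{n+1})_-$ for all $n$. Let $y=\inf_n(L_n)_-$. No $L_n$ is below $y$. On the other hand, if $N\not\le y$ then $N\not\le(L_n)_-$ for some $n$, and so $L_n\le N$. Thus
\[
N\not\le y\quad\Longleftrightarrow\quad L_n\le N\ \text{ for some }n .
\]
Since the $L_n$ decrease, $y$ has property \eqref{prime}, and $y\in M$. Moreover $L\not\le y$ and $y_+=\inf_nL_n\ge K$, so $y_+\not\le E$. By \eqref{dich}, $E\le y$, which proves (i).

Now let $E$ be the supremum in (ii). Then $E\le L$ by \eqref{dich}. If $L\not\le E$, the point $y$ just constructed contradicts the definition of $E$.
\end{proof}

\section{Spectral homology}

We recall the definition from \cite{P}. The topology on $M$ is generated by the sets $[L,I)=\{x\in M:L\le x\}$, for $L\in\cL$, and their complements. A pair $(x,y)$ is a \emph{topological edge} if $x$ and $y$ have neighbourhoods $U$ and $V$ with $x'\le y'$ for all $x'\in U$ and $y'\in V$. The complex $\Delta$ has vertex set $M$, and its simplices are the finite sets in which any two distinct points are joined by a topological edge. Its integral simplicial homology is $H_*^{sp}(\cA)$.

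We need two facts about $\Delta$. The first is that every simplex is a chain in $M$, which is clear. The second is that, for $x,y\in M$,
\begin{equation}\label{edge}
y_+\not\le x\quad\Longrightarrow\quad (x,y)\text{ is a topological edge}.
\end{equation}
For this take $U=M\setminus[y_+,I)$ and $V=[y,I)$, and apply \eqref{dich}.

Fix a masa $\cC\subseteq\cA$. These are precisely the masas containing $\cL$. We may suppose that $\cH=L^2(Y,m)$ and $\cC=L^\infty(Y,m)$ for a finite measure $m$. Projections in $\cC$ are identified with measurable subsets of $Y$, and null sets are ignored. Any family of such projections has a countable subfamily with the same supremum.

Call a measurable function on $R\in\cL$ \emph{locally constant} if $R$ is a supremum of members of $\cL$ on each of which the function is constant. Each of its level sets is then a supremum of some of these members. So the level sets belong to $\cL$, and their supremum is $R$.

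In the following lemma $G$ is either the multiplicative group $\C^\times$ or the additive group $\C$. We use multiplicative notation for both.

\begin{lemma}\label{patch}
Suppose that $H_1^{sp}(\cA)=0$. Let $\cF$ be a family of pairs $(R,t)$, with $R\in\cL$ and $t:R\to G$ measurable, such that

{\rm(a)} the projections $R$ have supremum $I$;

{\rm(b)} $t/t'$ is locally constant on $RR'$ for all $(R,t),(R',t')\in\cF$.

\noindent Then there is a measurable $f:Y\to G$ with the following property. For each $y\in M$ there is $(R,t)\in\cF$ such that $y_+\le R$ and $f/t$ is constant on $y_+$.
\end{lemma}

\begin{proof}
For each $x\in M$ use (a) to choose $(R_x,t_x)\in\cF$ with $R_x\not\le x$. By \eqref{dich}, $x_+\le R_x$.

Let $x\le y$ in $M$. Then $R_y\not\le x$, so $R_xR_y\not\le x$ by \eqref{prime}. Hence some level set of $t_y/t_x$ is not below $x$. There is only one such level set, again by \eqref{prime}. Denote it by $E_{xy}$ and denote the corresponding value by $c(x,y)$, so that
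\[
E_{xy}\in\cL,\qquad E_{xy}\not\le x,\qquad t_y=c(x,y)\,t_x\ \text{ on }E_{xy}.
\]
If $x\le y\le z$ then none of $E_{xy},E_{yz},E_{xz}$ is below $x$. Their product is therefore nonzero, and comparing the functions on it gives
\[
c(x,z)=c(x,y)\,c(y,z).
\]
Since simplices are chains, $c$ is a 1-cocycle on $\Delta$.

By hypothesis every closed edge path is a boundary. So the product of $c$ along an edge path, with inverses for descending edges, depends only on the endpoints. Choose a base vertex in each component of $\Delta$, and let $b(x)$ be the product along a path from the base vertex to $x$. Then $c(x,y)=b(y)/b(x)$ for every topological edge $(x,y)$; when $x=y$ both sides are $1$. Put $f_x=t_x/b(x)$. In view of \eqref{edge},
\begin{equation}\label{agree}
f_y=f_x\ \text{ on }E_{xy}\quad\text{whenever }y_+\not\le x .
\end{equation}

We claim that $f_y=f_z$ on $y_+z_+$ for all $y,z\in M$. The subset $E$ of $R_yR_z$ on which $f_y=f_z$ is a level set of $t_y/t_z$, so $E\in\cL$. If $y_+z_+\not\le E$, then Lemma \ref{points}(i) gives $x\in M$ with $E\le x$ and $y_+z_+\not\le x$. Neither $y_+$ nor $z_+$ is below $x$, so \eqref{agree} yields $E_{xy}E_{xz}\le E\le x$. This contradicts \eqref{prime}, and the claim follows.

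By Lemma \ref{points}(ii), countably many of the sets $y_+$ cover $Y$. Define $f$ to be $f_y$ on each of these. The claim shows that $f$ is well defined and that $f=f_y$ on $y_+$ for every $y\in M$.
\end{proof}

\section{The main result}

The group $\Hoch^1_{ess}(\cA)$ is the space of weak star continuous derivations of $\cA$, modulo those which are point weak star limits of inner derivations. A \emph{Schur automorphism} with respect to a masa $\cC\subseteq\cA$ is an automorphism of $\cA$ that fixes every element of $\cC$.

The next two theorems contain Theorems 4.1 and 4.2 of \cite{P}. Indeed, weak star continuous linear maps are bounded, and a strongly convergent sequence of operators is bounded and hence weak star convergent.

\begin{theorem}\label{der}
Let $\cA$ be a CDCSL algebra with $H_1^{sp}(\cA)=0$. For each bounded derivation $\delta$ of $\cA$ there is a sequence $(D_n)$ in $\cA$ such that $D_nA-AD_n\to\delta(A)$ strongly for every $A\in\cA$. In particular $\Hoch^1_{ess}(\cA)=0$.
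\end{theorem}

\begin{theorem}\label{aut}
Let $\cA$ be a CDCSL algebra with $H_1^{sp}(\cA)=0$, and let $\alpha$ be a Schur automorphism with respect to $\cC$. Then $\alpha$ is quasispatial, and there is a sequence $(C_n)$ of invertible elements of $\cC$ such that $C_nAC_n^{-1}\to\alpha(A)$ strongly for every $A\in\cA$.
\end{theorem}

We consider two cases together. In the first we are given a Schur automorphism $\alpha$, and $G=\C^\times$. In the second we are given a derivation $\delta$ vanishing on $\cC$, and $G=\C$. Let $R\in\cL$ and let $t:R\to G$ be bounded and measurable. Extending $t$ by zero, we regard it as an element of $\cC$. We say that $t$ \emph{implements} the given map on $R$ if
\begin{equation}\label{impl}
tA\xi=\alpha(A)t\xi,\qquad\text{respectively}\qquad tA\xi-At\xi=\delta(A)\xi,
\end{equation}
for all $A\in\cA$ and $\xi\in R\cH$. This property persists if $t$ is restricted to a smaller member of $\cL$, or is changed by a constant of the group $G$. Let $\cF$ be the family of all such pairs $(R,t)$. We verify the two hypotheses of Lemma \ref{patch}.

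\begin{lemma}\label{exist}
The projections $R$ with $(R,t)\in\cF$ for some $t$ have supremum $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{points}(ii) it is enough to cover each $y_+$, for $y\in M$. Fix a unit vector $e\in y^\perp\cH$. Using \eqref{rankone}, define a linear map $T$ on $\cH$ by
\[
T\xi=\alpha\big((y_+\xi)\otimes e^*\big)v,\qquad\text{respectively}\qquad T\xi=\delta\big((y_+\xi)\otimes e^*\big)e,
\]
where $v\in\cH$ is arbitrary. Since $A(\xi\otimes e^*)=(A\xi)\otimes e^*$, the map $T$ satisfies \eqref{impl} for $\xi\in y_+\cH$. Also $T=Ty_+$, and $T$ commutes with $\cC$.

It follows that $T\in\cC$. To see this, let $t=T1$. Given $\xi\in\cH$, put $w=(1+|\xi|)^{-1}$. Both $w$ and $w\xi$ are bounded, so $wT\xi=T(w\xi)=w\xi t$. Thus $T$ is multiplication by $t$, and $t$ is bounded by the closed graph theorem.

For a derivation we now have $(y_+,t)\in\cF$, as required. For an automorphism let $R_v\le y_+$ be the set where $t\ne0$. Then $R_v\cH$ is the closure of $Ty_+\cH$, which by \eqref{impl} is invariant under $\alpha(\cA)=\cA$. So $R_v\in\cL$ and $(R_v,t)\in\cF$. If $\xi\in y_+\cH$ is annihilated by every $R_v$, then $\alpha(\xi\otimes e^*)v=0$ for every $v$, and so $\xi=0$. Hence $\sup_vR_v=y_+$.
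\end{proof}

\begin{lemma}\label{unique}
If $(R,t),(R',t')\in\cF$ then $t/t'$, respectively $t-t'$, is locally constant on $N=RR'$.
\end{lemma}

\begin{proof}
By Lemma \ref{points}(ii) it is enough to prove constancy on $z_+$ when $z\in M$ and $N\not\le z$. Fix a unit vector $\eta\in Nz^\perp\cH$. For $\xi\in z_+\cH$ let $A=\xi\otimes\eta^*$, which lies in $\cA$ by \eqref{rankone}.

For an automorphism, \eqref{impl} gives $tAt'\zeta=\alpha(A)tt'\zeta=t'At\zeta$ for $\zeta\in N\cH$. That is,
\[
\langle t'\zeta,\eta\rangle\,t\xi=\langle t\zeta,\eta\rangle\,t'\xi .
\]
Take $\zeta=\overline{t'}\eta$. The coefficient on the left is then $\|t'\eta\|^2\ne0$, and neither coefficient depends on $\xi$. So $t/t'$ is constant on $z_+$.

For a derivation, \eqref{impl} gives $(t-t')A\eta=A(t-t')\eta$. That is, $(t-t')\xi=\langle(t-t')\eta,\eta\rangle\xi$, and so $t-t'$ is constant on $z_+$.
\end{proof}

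Assume now that $H_1^{sp}(\cA)=0$. Lemma \ref{patch} provides a measurable $f:Y\to G$ which, on each $y_+$, is bounded and implements the given map. Let $\cD$ be the linear span of the subspaces $y_+\cH$, for $y\in M$. It is dense by Lemma \ref{points}(ii), and it is invariant under $\cA$ and under multiplication by $f$. For every $A\in\cA$ we have
\begin{equation}\label{global}
fA=\alpha(A)f,\qquad\text{respectively}\qquad fA-Af=\delta(A),\qquad\text{on }\cD .
\end{equation}
The computations below are made on $\cD$. The resulting identities between bounded operators then hold on $\cH$.

\bigskip
\noindent{\bf The proof of Theorem \ref{aut}}

\medskip
Since $f$ vanishes nowhere, the closure of $f|_{\cD}$ is injective and has dense range. The relation \eqref{global} passes to this closure, so $\alpha$ is quasispatial.

The function $u=f/|f|$ is a unitary in $\cC$. Replacing $\alpha$ by $A\mapsto u^*\alpha(A)u$, we may suppose that $f>0$. For $\eps>0$ put
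\[
C_\eps=\frac{f+\eps}{1+\eps f},\qquad p=\frac{f}{f+\eps},\qquad q=\frac1{1+\eps f}.
\]
Then $C_\eps$ is invertible in $\cC$, while $p$ and $q$ are contractions which tend strongly to $I$ as $\eps\to0$. By \eqref{global}, $fA=\alpha(A)f$ and $Af=f\alpha^{-1}(A)$. Therefore
\begin{align*}
C_\eps AC_\eps^{-1}
&=q\,(f+\eps)A(1+\eps f)\,(f+\eps)^{-1}\\
&=q\,\big(\alpha(A)f+\eps fAf+\eps A+\eps^2f\alpha^{-1}(A)\big)\,(f+\eps)^{-1}\\
&=q\,\alpha(A)\,p+(1-q)Ap+qA(1-p)+(1-q)\,\alpha^{-1}(A)\,(1-p).
\end{align*}
As $\eps=1/n\to0$, the first term tends strongly to $\alpha(A)$ and the other three tend strongly to $0$. \hfill$\Box$

\bigskip
\noindent{\bf The proof of Theorem \ref{der}}

\medskip
Choose a masa $\cC\subseteq\cA$. Let $B\in\cA$ be the weak star average of the bounded function $U\mapsto\delta(U)U^{-1}$ with respect to an invariant mean on the abelian group of unitaries of $\cC$. Averaging the identity
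\[
\delta(VU)(VU)^{-1}=\delta(V)V^{-1}+V\,\delta(U)U^{-1}\,V^{-1}
\]
over $U$ gives $\delta(V)=BV-VB$ for all unitaries $V\in\cC$. After subtracting this inner derivation we may suppose that $\delta$ vanishes on $\cC$. Let $f$ be as in \eqref{global}.

Complex conjugation $J$ on $L^2(Y,m)$ commutes with each member of $\cL$, so $J\cA J=\cA$ and $J\cD=\cD$. Applying \eqref{global} to $JAJ$ we find that
\[
\bar fA-A\bar f=J\delta(JAJ)J\quad\text{on }\cD .
\]
Hence, if $h$ is $\operatorname{Re}f$ or $\operatorname{Im}f$, then $hA-Ah$ extends from $\cD$ to a bounded operator $\delta_h(A)$. Since $\delta=\delta_{\operatorname{Re}f}+i\delta_{\operatorname{Im}f}$, it is enough to approximate each $\delta_h$.

Put $r=(1+i\eps h)^{-1}$. As $h$ is real, $hr$ belongs to $\cC$, and $r$ is a contraction which tends strongly to $I$ as $\eps\to0$. Finally,
\[
(hr)A-A(hr)=r\big(hA(1+i\eps h)-(1+i\eps h)Ah\big)r=r\,\delta_h(A)\,r ,
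\]
and this tends strongly to $\delta_h(A)$ as $\eps=1/n\to0$. \hfill$\Box$

\section{Final remarks}

The homological hypothesis was used once, to show that a $G$-valued cocycle is trivial on closed edge paths. For this it suffices that $\operatorname{Hom}(H_1^{sp}(\cA),G)=0$. Theorem \ref{der} therefore remains true when $H_1^{sp}(\cA)$ is merely a torsion group.

Our only information about $\Delta$ was that its simplices are chains and that \eqref{edge} holds. The same proof thus applies with the order complex of $M$ in place of $\Delta$. The relation $y_+\not\le x$ is the way-below relation in the duality between completely distributive lattices and continuous domains \cite{G}, although that theory has not been used here. We have not addressed Power's conjecture on the higher essential cohomology groups \cite[Remark 4.6]{P}.

\end{document}
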